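\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notns}[thm]{Notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Flat free boundaries for uniformly elliptic operators]{Flat Free Boundaries in the Alt--Phillips Problem for Arbitrary Uniformly Elliptic Operators}
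\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alt--Phillips problem, obstacle problem, fully nonlinear equations}
\subjclass[2020]{Primary: 35R35. Secondary: 35J60, 35J70, 35B65.}

\begin{document}

\begin{abstract}
We prove that flat free boundaries of nonnegative solutions to
\[
F(D^2u)=u^\gamma\chi_{\{u>0\}}
\]
are $C^{1,\alpha}$ for every $\gamma\in(-1,1)$ and every uniformly elliptic $F$. The operator need not be convex, differentiable or homogeneous. If $F$ is smooth, or analytic, with scale invariant bounds, then so is the free boundary, again for every $\gamma\in(-1,1)$.

Both statements are sharp. The free boundary may fail to be $C^{1,\beta}$ for any prescribed $\beta>0$, even in the planar obstacle problem with a convex operator. For $\gamma<0$, a smooth operator that lacks the scale invariant bounds may have a flat free boundary which is not smooth.
\end{abstract}

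\maketitle

\section{Introduction}

Let $n\ge2$, let $\gamma\in(-1,1)$, and let $F$ be a function on the space $\cS$ of symmetric $n\times n$ matrices. We consider the problem
\begin{equation}\label{problem}
F(D^2u)=u^\gamma\chi_{\{u>0\}},\qquad u\ge0\qquad\text{in }\Omega\subset\RR^n .
\end{equation}

For the Laplacian this problem goes back to Alt and Phillips \cite{AP}, and $\gamma=0$ is the obstacle problem. De Silva and Savin \cite{DS} developed a viscosity theory for it, in which flat free boundaries are $C^{1,\alpha}$. Smoothness in the whole range of exponents is due to Restrepo and Ros-Oton \cite{RR}; see also Allen, Kriventsov and Shahgholian \cite{AKS}, and Carducci and Tortone \cite{CT}.

For convex $F$, Lee \cite{Lee} obtained $C^{1,\alpha}$ regularity near regular points when $\gamma=0$ (see also \cite{FS}), and Wu and Yu \cite{WY} obtained $C^1$ regularity when $\gamma\in(0,1)$. The closest work to ours is that of Zahl \cite{Z}, which drops convexity. Its main theorem states that flat free boundaries are smooth if $\gamma\in(-1/3,1)$ and $F\in C^\infty(\cS)$, with a condition at infinity when $\gamma<0$. It leaves open the exponents $\gamma\le-1/3$, as well as operators that cannot be linearized at the one-dimensional solution, such as the concave Pucci operator. We settle both cases.

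Let $\cM^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Only the first of the following hypotheses is a standing assumption.
\begin{enumerate}
\item[(H1)] $F(0)=0$, and $\cM^-(M-N)\le F(M)-F(N)\le\cM^+(M-N)$ for all $M,N\in\cS$.
\item[(H2)] $F\in C^\infty(\cS\setminus\{0\})$, and for each $k\ge2$ there is a constant $A_k$ such that
\[
|D^kF(M)|\le A_k|M|^{1-k}\quad\text{if}\quad \frac{s^\gamma}{2\Lambda}\le|M|\le\frac{2s^\gamma}{\lambda}\ \text{ for some }s\in(0,1].
\]
\item[(H3)] (H2) holds with $A_k=A_*^k\,k!$ for some constant $A_*$.
\end{enumerate}
When $\gamma\ge0$ the matrices in (H2) form a bounded set. Then (H2) holds for every $F\in C^\infty(\cS)$, and (H3) holds for every real analytic $F$. For any $\gamma$, (H2) holds if $F$ is positively $1$-homogeneous and smooth away from $0$, and (H3) holds if such an $F$ is analytic away from $0$.

By a \emph{solution} of \eqref{problem} we mean a continuous function $u\ge0$ with two properties: $F(D^2u)=u^\gamma$ in the viscosity sense in $\{u>0\}$, and any $C^2$ function touching $u$ from below at a zero of $u$ has vanishing gradient there. Every viscosity solution of \eqref{problem} has the second property. Indeed, if $\Psi$ touches $u$ from below at a zero, then so does $\Psi/2+K\Psi^2$ for every $K$.

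For a unit vector $\nu$, let $h_\nu(x\cdot\nu)$ be the one-dimensional solution with positivity set $\{x\cdot\nu>0\}$; see Section \ref{sec:prelim}. We say that $u$ is \emph{$\eps$-flat in $B_r(x_0)$ in the direction $\nu$} if
\begin{equation}\label{flat}
h_\nu\big((x-x_0)\cdot\nu-\eps r\big)\le u(x)\le h_\nu\big((x-x_0)\cdot\nu+\eps r\big)\qquad\text{in }B_r(x_0).
\end{equation}
The direction is $e_n$ unless specified. We write $\Gamma=\D\{u>0\}\cap\Omega$, and call a constant \emph{universal} if it depends only on $n,\gamma,\lambda,\Lambda$.

\begin{thm}\label{ThmA}
Let $\gamma\in(-1,1)$ and assume \textup{(H1)}. There are universal $\eps_0,\alpha,C>0$ with the following property. If a solution $u$ is $\eps$-flat in $B_1$ with $\eps\le\eps_0$, then $\Gamma\cap B_1\cap\{|x'|<1/2\}$ is a graph $\{x_n=g(x')\}$, and
\[
\|g\|_{C^{1,\alpha}(B'_{1/2})}\le C\eps .
\]
\end{thm}

\begin{thm}\label{ThmB}
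In the setting of Theorem \ref{ThmA}, assume also \textup{(H2)}. Then $g\in C^\infty$, and
\[
\|g\|_{C^k(B'_{1/2})}\le C_k\eps\qquad\text{for every }k,
\]
where $C_k$ depends on $n,\gamma,\lambda,\Lambda,k$ and finitely many of the $A_j$. If \textup{(H3)} holds, then $g$ is real analytic.
\end{thm}

Theorem \ref{ThmA} covers both Pucci operators and all uniformly elliptic Isaacs operators $F(D^2u)$. Theorem \ref{ThmB} includes the Laplacian, for which \cite{RR,CT} give $C^\infty$ regularity. The next result shows that the conclusion of the first theorem cannot be strengthened, and that the bounds in the second cannot be dropped.

\begin{thm}\label{ThmC}
Let $\beta\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $n\ge6$ and $\gamma\in(-1,1)$. There is a positively $1$-homogeneous uniformly elliptic $F$ which admits, for every $\eps>0$, a solution that is $\eps$-flat in $B_1$ and whose free boundary is not $C^{1,\beta}$ near $0$.
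\item[(b)] The same holds for $n=2$ and $\gamma=0$, with $F$ a maximum of two linear operators, and also with $F$ a minimum of two linear operators.
\item[(c)] Let $n=2$, $\gamma\in(-1,0)$ and $k_0\ge2$. There are a uniformly elliptic $F\in C^\infty(\cS)$ with $F(0)=0$, and a solution $u$ with $0\in\Gamma$, as follows. The limit $\lim_{s\to\infty}F(sM)/s$ exists for every $M$, and $|D^kF(M)|\le C|M|^{1-k}$ for $2\le k\le k_0$. The solution is $o(1)$-flat in $B_r$ as $r\to0$, but $\Gamma$ is not $C^\infty$ near $0$.
\end{enumerate}
\end{thm}

Part (c) explains why (H2) differs from the condition at infinity in \cite{Z}. That condition asks for the limit in (c), and for a bound $|sD^2F(sM)|\le C$ when $|M|\le1$ and $s$ is large. If the bound is uniform in $M$, then the choice $M=N/s$ shows that $F$ is linear, and (H2) holds. If it is read as $|D^2F(M)|\le C/|M|$, then by (c) it does not suffice for $C^\infty$ regularity at flat points.

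For the obstacle problem, flatness follows from a one-sided condition on the contact set.

\begin{thm}\label{ThmD}
Let $\gamma=0$ and assume \textup{(H1)}. There is a universal $\rho>0$ such that, if $u$ is a solution in $B_1$ with $0\in\Gamma$ and $u=0$ in $B_1\cap\{x_n\le-\rho^2\}$, then $u$ is $\eps_0$-flat in $B_\rho$. In particular, $\Gamma$ is $C^{1,\alpha}$ near every point where it is touched by a ball contained in $\{u=0\}$.
\end{thm}

We do not know whether Theorem \ref{ThmD} extends to all $\gamma\in(-1,1)$.

The proof of Theorem \ref{ThmA} is an improvement of flatness by compactness, in the spirit of De Silva \cite{D} and of \cite{DS}. Since $F$ is not differentiable, we do not identify a limiting equation. We only show that the limit and its horizontal differences satisfy extremal inequalities with a singular drift and an oblique boundary condition. Differences are used in this way in \cite[Chapter 5]{CC} in the interior, and by Milakis and Silvestre \cite{MS} for the Neumann problem. The main step here is Lemma \ref{sum}, which passes the boundary condition to differences however weak the drift is. This is why the exponent $-1/3$ plays no role. Together with the half-relaxed limits of Barles and Perthame (see \cite[Section 6]{CIL}), the same lemma gives compactness up to the boundary, so no Harnack inequality for the nonlinear problem is needed.

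For Theorem \ref{ThmB} we use the partial hodograph transform of \cite{KN}, taken with respect to the one-dimensional solution as in \cite{AKS,CT,Z}. Under (H2) the coefficients of the resulting equation need not have limits at the boundary. We therefore work in a Banach algebra that asks for regularity up to the boundary only in horizontal directions. Analyticity then follows by Kato's device of using powers of a cutoff function \cite{K}.

Section \ref{sec:prelim} treats one-dimensional solutions and a comparison lemma. Section \ref{sec:linear} studies the extremal inequalities, and Section \ref{sec:improve} proves Theorems \ref{ThmA} and \ref{ThmD}. Sections \ref{sec:hodo} and \ref{sec:higher} prove Theorem \ref{ThmB}. The examples are in Section \ref{sec:examples}.

\begin{notns}\hfill
\begin{enumerate}
\item We write $x=(x',x_n)$, and $\nabla'$ for the gradient in $x'$. Balls in $\RR^{n-1}$ are denoted by $B'_r$. A vector $\tau$ is \emph{horizontal} if $\tau_n=0$.
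\item $Q_r=B'_r\times[0,r)$. This cylinder contains its bottom.
\item $\Omega_+=\{u>0\}$, and $\kappa=2/(1-\gamma)>1$.
\item $A:M=\tr(AM)$ and $|M|^2=M:M$.
\item $f\sim g$ means that $f/g$ lies between two positive universal constants.
\end{enumerate}
\end{notns}

\section{Preliminaries}\label{sec:prelim}

For a unit vector $\nu$ and $s>0$, let $f_\nu(s)$ be the unique number with $F(f_\nu(s)\,\nu\otimes\nu)=s^\gamma$. Set
\[
P_\nu(s)=2\int_0^sf_\nu,\qquad H_\nu(s)=\int_0^sP_\nu^{-1/2}.
\]
Let $h_\nu=H_\nu^{-1}$ on $[0,\infty)$ and $h_\nu=0$ on $(-\infty,0]$. We omit the subscript when $\nu=e_n$.

\begin{prop}\label{hprop}
We have $h_\nu\in C^1(\RR)\cap C^2(0,\infty)$, and $h_\nu(x\cdot\nu)$ is a solution. For $t>0$,
\[
h_\nu\sim t^\kappa,\qquad h_\nu'\sim t^{\kappa-1},\qquad h_\nu''\sim t^{\kappa-2},\qquad |th_\nu'''|\le Ch_\nu''\ \text{ a.e.}
\]
For any unit vectors $\nu,\nu'$,
\begin{equation}\label{tilt}
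|(H_{\nu'}\circ h_\nu)'-1|\le C|\nu-\nu'|\qquad\text{on }(0,\infty).
\end{equation}
\end{prop}

\begin{proof}
By (H1), $s^\gamma/\Lambda\le f_\nu\le s^\gamma/\lambda$, and $f_\nu$ is locally Lipschitz with $|f_\nu'|\le s^{\gamma-1}/\lambda$. Hence $P_\nu\sim s^{1+\gamma}$ and $H_\nu\sim s^{1/\kappa}$. The identities $h_\nu'=P_\nu(h_\nu)^{1/2}$ and $h_\nu''=f_\nu(h_\nu)$ give the first assertions. Next,
\[
\lambda|f_\nu-f_{\nu'}|\le|F(f_\nu\,\nu'\otimes\nu')-F(f_\nu\,\nu\otimes\nu)|\le C|\nu-\nu'|f_\nu .
\]
Since $(H_{\nu'}\circ h_\nu)'=(P_\nu/P_{\nu'})^{1/2}\circ h_\nu$, this proves \eqref{tilt}.
\end{proof}

Let $w=H(u)$. Then $u$ is $\eps$-flat in $B_1$ if and only if
\[
w\ge x_n-\eps\ \text{ in }B_1,\qquad w\le x_n+\eps\ \text{ in }B_1\cap\ol{\Omega_+}.
\]
By \eqref{tilt}, a solution that is $\eps$-flat in the direction $\nu$, with $\eps\le1$, is $(\eps+C|\nu-\nu'|)$-flat in the same ball in the direction $\nu'$.

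If $r>0$ and $R$ is a rotation, then
\begin{equation}\label{scaling}
r^{-\kappa}u(x_0+rRx)\quad\text{is a solution for the operator}\quad r^{2-\kappa}F(r^{\kappa-2}RMR^T).
\end{equation}
This change preserves (H1), and it respects one-dimensional solutions and flatness.

We use the following standard consequence of the theorem on sums \cite[Theorem 3.2]{CIL}; compare \cite[Theorem 5.3]{CC}. For continuous $u_i$ and $f_i$, in the viscosity sense,
\begin{equation}\label{difference}
F(D^2u_1)\ge f_1,\quad F(D^2u_2)\le f_2\quad\Longrightarrow\quad\cM^+(D^2(u_1-u_2))\ge f_1-f_2 .
\end{equation}

\begin{lem}\label{comparison}
Let $u$ be a solution near a closed ball $\ol B$, let $w=H(u)$, and let $W\in C^2(\ol B)$.
\begin{enumerate}
\item[(a)] If $\cM^-(D^2W)\ge0$ and $\cM^-(\nabla W\otimes\nabla W-e_n\otimes e_n)>0$ in $B$, then the minimum of $w-W$ over $\ol B$ is attained on $\D B$.
\item[(b)] If $\cM^+(D^2W)\le0$ and $\cM^+(\nabla W\otimes\nabla W-e_n\otimes e_n)<0$ in $B$, and $\ol B\cap\ol{\Omega_+}\ne\emptyset$, then the maximum of $w-W$ over $\ol B\cap\ol{\Omega_+}$ is attained on $\D B$.
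\end{enumerate}
\end{lem}

\begin{proof}
(a) The hypothesis implies $\nabla W\ne0$. The functions $H_\delta(s)=\int_0^s(P+\delta)^{-1/2}$ converge locally uniformly to $H$ as $\delta\downarrow0$. If the claim fails, then for small $\delta$ the function $H_\delta(u)-W$ has a minimum at some $x_0\in B$. After adding a constant to $W$, this minimum is $0$.

If $u(x_0)=0$, then $\sqrt\delta\,W$ touches $u$ from below at $x_0$, because $H_\delta(s)\le s/\sqrt\delta$. This contradicts $\nabla W\neq0$. If $u(x_0)>0$, let $\tilde h=H_\delta^{-1}$, so that $\tilde h''=f(\tilde h)$. Then $\tilde h(W)$ touches $u$ from below at $x_0$. At that point, with $f=f(u(x_0))$, we get the contradiction
\[
u^\gamma\ge F(f\,\nabla W\otimes\nabla W+\tilde h'D^2W)>F(f\,e_n\otimes e_n)=u^\gamma .
\]

(b) If the claim fails, there is $x_1\in B\cap\Omega_+$ at which $w-W$ exceeds its supremum over $\D B\cap\ol{\Omega_+}$. Fix $S>\max_{\ol B}u$ and set
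\[
P^\delta(s)=2\int_0^s\min\{f(\sigma),\sigma/\delta\}\,d\sigma,\qquad H^\delta(s)=H(S)-\int_s^S(P^\delta)^{-1/2}.
\]
On $(0,S]$ we have $H^\delta\le H$, and $H^\delta\to H$ pointwise as $\delta\downarrow0$. Also $H^\delta(0+)=-\infty$, since $P^\delta\le s^2/\delta$. So for small $\delta$, the function $H^\delta(u)-W$ has a maximum at some $x_0\in B\cap\Omega_+$, and we may assume that it is $0$. Let $\tilde h=(H^\delta)^{-1}$, so that $\tilde h''\le f(\tilde h)$. Then $\tilde h(W)$ touches $u$ from above at $x_0$, where
\[
u^\gamma\le F(\tilde h''\,\nabla W\otimes\nabla W+\tilde h'D^2W)\le F(f\,\nabla W\otimes\nabla W)<u^\gamma .
\]
This is again a contradiction.
\end{proof}

\section{Analysis of the Linearized Problem}\label{sec:linear}

By Proposition \ref{hprop} there is a universal $\mu_0\in(0,1]$ such that
\[
\mu(t):=\frac{h'(t)}{t\,h''(t)}\in[\mu_0,1/\mu_0].
\]
Put $\lambda_0=\mu_0\lambda/2$ and $\Lambda_0=4\Lambda/\mu_0$. Let $\cK$ be the set of pairs $(a,b)\in\cS\times\RR^n$ with
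\[
\lambda_0I\le a\le\Lambda_0I,\qquad |b|\le\Lambda_0,\qquad b_n\ge\lambda_0 .
\]
Define $\cM_0^+(M)=\max_{\cK}a:M$ and $\cB(p)=\max_\cK b\cdot p$. For $x_n\ge0$ set
\[
\cP\Psi=x_n\cM_0^+(D^2\Psi)+\cB(\nabla\Psi).
\]
The operator $\cP$ is subadditive and positively homogeneous.

\begin{defn}
Let $U$ be relatively open in $\{x_n\ge0\}$. A locally bounded upper semicontinuous function $\psi$ is a \emph{subsolution} in $U$ if $\cP\Psi(x)\ge0$ whenever $\Psi\in C^2$ and $\psi-\Psi$ has a local maximum relative to $U$ at $x\in U$. We write $\psi\in S(U)$ if $\psi$ and $-\psi$ are both subsolutions.
\end{defn}

Points with $x_n=0$ are included, and there the inequality is an oblique boundary condition. The definition is invariant under dilations and horizontal translations.

\begin{rem}\label{strict}
Suppose that the subsolution property fails at $x_0\in\{x_n=0\}$, with test function $\Psi$. Add $|x'-x_0'|^2+\eta x_n-Lx_n^2$ to $\Psi$, with $\eta>0$ small and $L$ large. Then the maximum at $x_0$ is strict, and both $\cM_0^+(D^2\Psi)<0$ and $\cB(\nabla\Psi)<0$ hold in a full neighborhood of $x_0$.
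\end{rem}

The goal of this section is the following theorem.

\begin{thm}\label{linear}
Let $\ol\psi$ and $-\ul\psi$ be subsolutions in $Q_1$, with $-1\le\ul\psi\le\ol\psi\le1$. Suppose that $\ul\psi=\ol\psi=:\psi$ in $\{x_n>0\}$. Suppose also that, for every horizontal $\tau$, the function $\psi-\psi(\cdot+\tau)$ is a subsolution in the part of $\{x_n>0\}$ where it is defined. Then $\ul\psi=\ol\psi$ in $Q_1$, so that $\psi\in S(Q_1)$. Moreover, for universal $\alpha_0>0$ and $C$,
\[
\|\nabla'\psi\|_{C^{\alpha_0}(Q_{1/2})}\le C,\qquad \osc_{Q_r}\psi\le Cr\quad(0<r\le1).
\]
\end{thm}

We need a barrier and a lemma on sums. Let
\[
\Psi_0=|x'|^2-\tfrac12-K_0(x_n+x_n^2).
\]
Fix a universal $K_0\ge1$ so large that $\cM_0^+(D^2\Psi_0)<0$ and $\cB(\nabla\Psi_0)<0$ for $|x'|\le1$, $x_n\ge0$. Define $T\in(0,1/2)$ by $K_0(T+T^2)=1/2$, and put $Z_r=\ol{B'_r}\times[0,Tr]$.

\begin{lem}\label{barrier}
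Let $\psi$ be a subsolution near $Z_r$, and let $m>0$. If $\psi\le M$ in $Z_r$ and $\psi\le M-m$ on the top of $Z_r$, then $\psi\le M-m/4$ in $Z_r\cap\{|x'|\le r/2\}$.
\end{lem}

\begin{proof}
Take $r=1$. Since $\cP\Psi_0<0$, the maximum of $\psi-m\Psi_0$ is attained on the top, where $\Psi_0\ge-1$, or on the lateral side, where $\Psi_0\ge0$. So $\psi\le M+m\Psi_0$ in $Z_1$. Finally, $\Psi_0\le-1/4$ for $|x'|\le1/2$.
\end{proof}

\begin{cor}\label{holder}\hfill
\begin{enumerate}
\item[(a)] There is a universal $\alpha_0\in(0,1)$ such that $\|\psi\|_{C^{\alpha_0}(Q_r)}\le C(r,R)\sup_{Q_R}|\psi|$ for $\psi\in S(Q_R)$ and $r<R$.
\item[(b)] Let $\psi$ be a subsolution near $Z_r$ whose oscillation on each horizontal slice of $Z_r$ is at most $\omega$. Then $\psi\le\psi(0,Tr)+5\omega$ in $Z_r$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) In $\{x_n>0\}$, both $\psi$ and $-\psi$ satisfy $\cM_0^+(D^2\psi)+\Lambda_0|\nabla\psi|/x_n\ge0$. So the Krylov--Safonov Harnack inequality and H\"older estimate \cite{T} hold in the balls $B_{x_n/2}(x)$, with universal constants. Let $0\le\psi\le1$ in $Q_{2s}$. Replacing $\psi$ by $1-\psi$ if necessary, assume $\psi(0,Ts)\le1/2$. A Harnack chain gives $\psi\le1-c$ on the top of $Z_s$, and Lemma \ref{barrier} gives $\psi\le1-c/4$ in $Q_{Ts}$. Thus the oscillation decays geometrically at boundary points. With the interior estimate, this proves (a).

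(b) Let $M=\max_{Z_r}\psi$ be attained at height $t$, and let $m=M-\psi(0,Tr)-\omega$. If $m>0$, Lemma \ref{barrier} gives $M-\omega\le\psi(0,t)\le M-m/4$. So $m\le4\omega$ in all cases.
\end{proof}

\begin{lem}\label{sum}
Let $\psi_1,\psi_2$ be subsolutions in $U$. Suppose that, for every horizontal $\tau$, the function $\psi_1+\psi_2(\cdot+\tau)$ is a subsolution in the part of $\{x_n>0\}$ where it is defined. Then $\psi_1+\psi_2$ is a subsolution in $U$.
\end{lem}

\begin{proof}
Suppose that the property fails at a boundary point, say at $0$. By Remark \ref{strict} there are $\Psi$ and $\rho$ such that $\cP\Psi<0$ in $\ol{Q_\rho}\subset U$, and $\psi_1+\psi_2-\Psi$ has a strict maximum over $\ol{Q_\rho}$ at the origin, with value $0$. On $\ol{B'_\rho}\times\ol{B'_\rho}\times[0,\rho]$ consider
\[
\Phi(x',y',t)=\psi_1(x',t)+\psi_2(y',t)-L|x'-y'|^2-\Psi(x',t).
\]
We have $\Phi(0)=0$. By upper semicontinuity we can fix $L$ large and $\eta>0$ such that
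\begin{equation}\label{outer}
\Phi\le-\eta\qquad\text{if }|x'|=\rho,\ \ |y'|=\rho,\ \text{ or }t=\rho .
\end{equation}

Let $m(t)=\max\Phi(\cdot,\cdot,t)$. We claim that for some $K>0$,
\begin{equation}\label{onesided}
m(t)\ge m(0)-Kt\qquad(0\le t\le\rho).
\end{equation}
Let $m(0)$ be attained at $(\bar x,\bar y)$. By \eqref{outer}, both points lie in $B'_\rho$. Choose quadratic polynomials $q_1,q_2$ with
\[
L|x'-y'|^2+\Psi(x',0)\le q_1(x')+q_2(y'),
\]
with equality at $(\bar x,\bar y)$. Add a large multiple of $|x'-\bar x|^2$ to $q_1$, and of $|y'-\bar y|^2$ to $q_2$. Since $\psi_i$ is bounded, we may then assume that for every $t\in[0,\rho]$ the maximum
\[
m_i(t)=\max_{\ol{B'_\rho}}\big(\psi_i(\cdot,t)-q_i\big)
\]
is not attained on $\D B'_\rho$. For $K_1$ large we have $\cP(q_i-K_1x_n)<0$ in $\ol{Q_\rho}$. So $\psi_i-q_i+K_1x_n$ attains its maximum over $\ol{B'_\rho}\times[0,t]$ on the top, and $m_i(t)+K_1t\ge m_i(0)$. Therefore
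\[
m(t)\ge m_1(t)+m_2(t)-Ct\ge m_1(0)+m_2(0)-Kt\ge m(0)-Kt,
\]
which is \eqref{onesided}.

Now let
\[
\sigma(t)=(K+1)\int_0^t(1+s/\delta)^{-\lambda_0/\Lambda_0}\,ds .
\]
Then $\sigma'(0)>K$, and $\cP(-\sigma(x_n))=\Lambda_0x_n|\sigma''|-\lambda_0\sigma'\le0$. For small $\delta$ we also have $0\le\sigma<\eta$ on $[0,\rho]$. By \eqref{outer} and \eqref{onesided}, $\Phi+\sigma$ attains its maximum at a point with $|x'|,|y'|<\rho$ and $0<t<\rho$. Put $\tau=(y'-x',0)$. Then $\psi_1+\psi_2(\cdot+\tau)-(\Psi-\sigma)$ has a local maximum at $(x',t)$, while $\cP(\Psi-\sigma)<0$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Lemma \ref{sum}, $\zeta=\ol\psi-\ul\psi\ge0$ is a subsolution. It vanishes in $\{x_n>0\}$. Suppose that $\zeta(x_0',0)>0$. For $L$ large, $\zeta(x',0)-L|x'-x_0'|^2$ has a positive interior maximum at some $\bar x$. Then for every $K$ the function $\zeta-L|x'-x_0'|^2+Kx_n$ has a local maximum at $(\bar x,0)$. This violates the boundary condition when $K$ is large. Hence $\zeta=0$.

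Applying Lemma \ref{sum} again, we see that $\psi(\cdot+\tau)-\psi$ belongs to $S$ wherever it is defined. We now iterate as in \cite[Corollary 5.7]{CC}, decreasing $\alpha_0$ so that $1/\alpha_0$ is not an integer. If $\psi$ is $C^\beta$ in $x'$ on a cylinder, with $\beta\le1$, then Corollary \ref{holder}(a) bounds $|\tau|^{-\beta}(\psi(\cdot+\tau)-\psi)$ in $C^{\alpha_0}$ on a smaller cylinder. By \cite[Lemma 5.6]{CC}, $\psi$ is then $C^{\beta+\alpha_0}$ in $x'$ if $\beta+\alpha_0<1$, and Lipschitz in $x'$ if $\beta+\alpha_0>1$. After finitely many steps we may take $\beta=1$, which gives the bound on $\nabla'\psi$.

Finally, Corollary \ref{holder}(b), applied to $\pm\psi$, gives $\osc_{Z_r}\psi\le Cr$ for $r<1/2$, and $Q_{Tr}\subset Z_r$.
\end{proof}

\section{Improvement of Flatness}\label{sec:improve}

Theorem \ref{ThmA} follows by iterating the next result.

\begin{thm}\label{improve}
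There are universal $r,\eps_1\in(0,1/4)$ and $C$ with the following property. If $0\in\Gamma$ and $u$ is $\eps$-flat in $B_1$ with $\eps\le\eps_1$, then $u$ is $\eps/2$-flat in $B_r$ in a direction $\nu$ with $|\nu-e_n|\le C\eps$.
\end{thm}

We first prove a compactness lemma.

\begin{lem}\label{compact}
Let $u_k$ be solutions for operators $F_k$ satisfying \textup{(H1)}. Suppose that $u_k$ is $\eps_k$-flat in $B_1$, with $\eps_k\to0$. Let $H_k,h_k$ be the functions $H,h$ associated with $F_k$, and put
\[
\Omega_k=\{u_k>0\},\qquad w_k=H_k(u_k),\qquad \phi_k=(w_k-x_n)/\eps_k .
\]
Then, along a subsequence, there is $\phi\in S(Q_{1/2})$ with $\|\nabla'\phi\|_{C^{\alpha_0}(Q_{1/4})}\le C$ such that, whenever $x_k\to x\in Q_{1/2}$,
\begin{equation}\label{conv}
\liminf\phi_k(x_k)\ge\phi(x),\qquad\text{and}\qquad\phi_k(x_k)\to\phi(x)\ \text{ if }x_k\in\ol{\Omega_k}.
\end{equation}
\end{lem}

\begin{proof}
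\textit{Step 1: the interior.} We may assume that $F_k$ converges locally uniformly. Then $h_k\to h$ in $C^2_{\rm loc}(0,\infty)$, where $h$ is associated with the limit operator. On compact subsets of $B_1\cap\{x_n>0\}$, the functions $(u_k-h_k(x_n))/\eps_k$ are bounded. By \eqref{difference} they satisfy both Pucci inequalities with bounded right-hand sides, so they are uniformly H\"older continuous. They equal $(h'(x_n)+o(1))\phi_k$. Hence, along a subsequence, $\phi_k\to\phi$ locally uniformly in $B_1\cap\{x_n>0\}$.

Fix $c\in\RR$ and a horizontal $\tau$. Let $\tilde u_k$ be either of the solutions
\[
h_k(x_n+c\eps_k),\qquad u_k(x+\tau+c\eps_ke_n).
\]
Then $(u_k-\tilde u_k)/\eps_k\to h'\psi$, where $\psi=\phi-c$ in the first case and $\psi=\phi-\phi(\cdot+\tau)-c$ in the second. By \eqref{difference} and stability,
\[
\cM^+(D^2(h'\psi))\ge\gamma h^{\gamma-1}h'\psi\qquad\text{in }\{x_n>0\}.
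\]
Suppose that $\psi-\Psi$ has a local maximum at $x_0\in\{x_n>0\}$. Choose $c$ so that $\psi(x_0)=0$, and normalize $\Psi(x_0)=0$. Then $h'\Psi$ touches $h'\psi$ from above at $x_0$. Since $h'\in C^1$ and $\Psi(x_0)=0$, the function $h'\Psi$ has a second order Taylor expansion at $x_0$, with Hessian
\[
h'D^2\Psi+h''(e_n\otimes\nabla\Psi+\nabla\Psi\otimes e_n).
\]
So there is a matrix $\lambda I\le A\le\Lambda I$ such that, at $x_0$,
\[
x_nA:D^2\Psi+2\mu(x_n)^{-1}Ae_n\cdot\nabla\Psi\ge0 .
\]
As $(A,2\mu^{-1}Ae_n)\in\cK$, we get $\cP\Psi(x_0)\ge0$. The same argument applies to $-\psi$. Thus $\pm\phi$ and $\phi-\phi(\cdot+\tau)$ are subsolutions in $\{x_n>0\}$.

\textit{Step 2: the boundary.} For $x\in Q_{1/2}$ define
\[
\ol\phi(x)=\limsup_{k\to\infty,\ \ol{\Omega_k}\ni y\to x}\phi_k(y),\qquad \ul\phi(x)=\liminf_{k\to\infty,\ y\to x}\phi_k(y).
\]
The functions $\ol\phi$ and $-\ul\phi$ are upper semicontinuous. By flatness $-1\le\ul\phi\le\ol\phi\le1$, and both equal $\phi$ in $\{x_n>0\}$.

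Suppose that $\ol\phi$ is not a subsolution at $x_0\in\{x_n=0\}$. Take $\Psi$ as in Remark \ref{strict}, on a small closed ball $\ol B$ centered at $x_0$. For large $k$, the function $W=x_n+\eps_k\Psi$ satisfies $\cM^+(D^2W)<0$ and
\[
\cM^+(\nabla W\otimes\nabla W-e_n\otimes e_n)\le2\eps_k\cB(\nabla\Psi)+C\eps_k^2<0 .
\]
By Lemma \ref{comparison}(b), the maximum of $\phi_k-\Psi$ over $\ol B\cap\ol{\Omega_k}$ is attained on $\D B$. The maximum points accumulate only in $\{x_n\ge0\}$. In the limit this contradicts the strict maximum of $\ol\phi-\Psi$ at $x_0$.

The argument for $-\ul\phi$ is the same, using $W=x_n-\eps_k\Psi$ and Lemma \ref{comparison}(a). Here the minimum points of $\phi_k+\Psi$ cannot accumulate in $\{x_n<0\}$, because $\phi_k\ge-x_n/\eps_k$.

Theorem \ref{linear} now applies after a dilation. It gives $\ol\phi=\ul\phi$, hence \eqref{conv}, together with the bound on $\nabla'\phi$.
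\end{proof}

\begin{proof}[Proof of Theorem \ref{improve}]
Let $r$ and $C$ be the universal constants found below. Suppose that the conclusion fails for a sequence $u_k,F_k$ with $\eps_k\to0$. Let $\phi$ be given by Lemma \ref{compact}. Since $0$ lies on every free boundary, $\phi(0)=0$. Put
\[
p=(\nabla'\phi(0),0),\qquad \nu_k=\frac{e_n+\eps_kp}{|e_n+\eps_kp|},\qquad \hat\phi_k=\frac{H_{k,\nu_k}(u_k)-x\cdot\nu_k}{\eps_k}.
\]
Then $|\nu_k-e_n|\le C\eps_k$. By \eqref{tilt}, the functions $\ell_k(t)=(H_{k,\nu_k}(h_k(t))-t)/\eps_k$ are uniformly Lipschitz on $[0,\infty)$ and vanish at $0$. So we may assume that $\ell_k\to\ell$ locally uniformly. Since
\[
\hat\phi_k=\phi_k+\ell_k(w_k)-p\cdot x+O(\eps_k),
\]
the functions $\hat\phi_k$ converge in the sense of \eqref{conv} to
\[
\hat\phi=\phi-p\cdot x+\ell(x_n).
\]

On the other hand, $u_k$ is $C\eps_k$-flat in the direction $\nu_k$. Apply Lemma \ref{compact} to $u_k\circ R_k$, where $R_k\to I$ are rotations with $R_ke_n=\nu_k$. This shows that $\hat\phi\in S(Q_{1/2})$.

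We have $\hat\phi(0)=0$ and $|\nabla'\hat\phi|\le C|x|^{\alpha_0}$ in $Q_{1/4}$. Corollary \ref{holder}(b), applied to $\pm\hat\phi$ in $Z_{r/T}$, gives
\[
|\hat\phi|\le Cr^{1+\alpha_0}\le r/4\qquad\text{in }\ol{B_r}\cap\{x_n\ge0\},
\]
provided $r$ is small and universal. Recall that $\ol{\Omega_k}\subset\{x_n\ge-\eps_k\}$, and that $\hat\phi_k\to+\infty$ locally uniformly in $\{x_n<0\}$. By \eqref{conv}, for large $k$ we get $\hat\phi_k\ge-r/2$ in $B_r$, and $\hat\phi_k\le r/2$ in $B_r\cap\ol{\Omega_k}$. So $u_k$ is $\eps_k/2$-flat in $B_r$ in the direction $\nu_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
If $x_0\in\Gamma\cap B_{3/4}$, then $u$ is $8\eps$-flat in $B_{1/4}(x_0)$. Iterate Theorem \ref{improve} using \eqref{scaling}, and define $\alpha$ by $r^\alpha=1/2$. The directions converge geometrically to some $\nu(x_0)$ with $|\nu(x_0)-e_n|\le C\eps$, and for $0<\rho\le1/4$,
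\begin{equation}\label{allscales}
u\text{ is $C\eps\rho^\alpha$-flat in $B_\rho(x_0)$ in the direction }\nu(x_0).
\end{equation}
Using \eqref{allscales} at two points $x_0,x_1\in\Gamma\cap B_{3/4}$, with $\rho$ comparable to their distance, we obtain
\begin{equation}\label{normals}
|(x_1-x_0)\cdot\nu(x_0)|\le C\eps|x_1-x_0|^{1+\alpha},\qquad|\nu(x_1)-\nu(x_0)|\le C\eps|x_1-x_0|^\alpha .
\end{equation}
By \eqref{flat}, each vertical line over $B'_{2/3}$ meets $\Gamma\cap B_1$, and only within $\{|x_n|\le\eps\}$. By \eqref{normals} it does so exactly once, and the resulting graph has $C^{1,\alpha}$ norm at most $C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
We first check that $0\le F(D^2u)\le1$ in the viscosity sense in all of $B_1$. Only the upper bound at a zero $x_0$ needs proof. If it fails, there is a quadratic polynomial $\Psi$, with invertible Hessian and $F(D^2\Psi)>1$, which touches $u$ strictly from below at $x_0$. For small $p$, the function $u-\Psi-p\cdot x$ has a local minimum at a point $x_p$ near $x_0$. This point cannot lie in $\Omega_+$, so $u(x_p)=0$ and $\nabla\Psi(x_p)=-p$. The points $x_p$ therefore fill a neighborhood of $x_0$. So $u=0$ near $x_0$ and $D^2\Psi\le0$, a contradiction.

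Let $d$ be the distance to $\{u=0\}$. The Harnack inequality \cite[Theorem 4.3]{CC} gives $u\le Cd^2$ in $B_{1/8}$. Interior estimates in $\Omega_+$ \cite[Corollary 5.7]{CC} then give, for $x\in B_{1/16}$ and a universal $\bar\alpha>0$,
\[
|\nabla u(x)|\le Cd(x),\qquad[\nabla u]_{C^{\bar\alpha}(B_{d(x)/2}(x))}\le Cd(x)^{1-\bar\alpha}.
\]
For small universal $c$ and $x_1\in\Omega_+$, the function $u-c|x-x_1|^2$ has no local maximum in $\Omega_+$. Letting $x_1\to0$, we get $\sup_{B_s}u\ge cs^2$.

Suppose that the theorem fails for each $\rho=1/k$, with solutions $u_k$ and operators $F_k$. Along a subsequence $F_k\to F$, and $U_k=k^2u_k(\cdot/k)\to U$ in $C^1_{\rm loc}(\RR^n)$. The limit satisfies $0\le F(D^2U)\le1$, with $F(D^2U)=1$ in $\{U>0\}$. Also $\sup_{B_s}U\ge cs^2$, and
\[
0\le U\le C(x_n^+)^2,\qquad|\nabla U|\le Cx_n^+,\qquad[\nabla U]_{C^{\bar\alpha}(B_{x_n/2}(x))}\le Cx_n^{1-\bar\alpha}\quad(x_n>0).
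\]

Let $e$ be a horizontal unit vector. By \eqref{difference}, $(U(\cdot+se)-U)^+$ is a subsolution for $\cM^+$, and hence so is $(\D_eU)^+$. Let $a=\sup_{x_n>0}(\D_eU)^+/x_n$, and suppose that $a>0$. Then $\zeta=ax_n-(\D_eU)^+$ is a nonnegative supersolution for $\cM^-$ in $\{x_n>0\}$.

Fix $x$ with $x_n=t>0$. Since $0\le U\le Ct^2$ on the line $x+\RR e$, there is a point of this line within distance $Ct/a$ of $x$ at which $\D_eU\le at/2$. By the H\"older bound, $\zeta\ge at/4$ in a ball of radius $c(a)t$ about that point. The weak Harnack inequality \cite[Theorem 4.8]{CC}, along a chain of balls, gives $\zeta(x)\ge c'(a)t$ with $c'(a)>0$. As $x$ is arbitrary, this contradicts the definition of $a$.

So $\D_eU\le0$ for every horizontal $e$, and $U=U(x_n)$. This function is convex, and it is positive for $x_n>0$ by nondegeneracy. Hence $U=h(x_n)$, and $H_k(U_k)\to x_n^+$ uniformly in $B_1$. Since $U_k=0$ for $x_n\le-1/k$, the function $U_k$ is $\eps_0$-flat in $B_1$ for large $k$. This is a contradiction. The last assertion of the theorem follows by rescaling and Theorem \ref{ThmA}.
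\end{proof}

\section{Hodograph Transform}\label{sec:hodo}

In this section and the next we assume (H2). Unless (H3) is invoked, each constant may depend on finitely many of the $A_j$.

Fix $x_0\in\Gamma$ with $|x_0'|\le1/2$. Apply \eqref{scaling} with $Re_n=\nu(x_0)$, $|R-I|\le C\eps$, and a small fixed radius $r$. We keep the names $u,F,g$, and we rename $C\eps r^\alpha$ as $\eps$. By \eqref{allscales} and \eqref{normals}, we may then assume the following.
\begin{itemize}
\item $u$ is $\eps$-flat in $B_\rho(x_1)$ for all $x_1\in\Gamma\cap B_{10}$ and all $\rho\le10$, and $g(0)=0$.
\item The bounds in (H2) hold for all $s\in(0,h(20)]$.
\item $\eps$ is as small as we need in terms of finitely many $A_j$.
\end{itemize}
It suffices to prove Theorem \ref{ThmB} for the new graph on $B'_{1/4}$.

\begin{lem}\label{interior}
Let $d=x_n-g(x')$. In the set $\{|x'|<3,\ 0<d<3\}$ the function $w=H(u)$ is smooth, and
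\[
|w-d|\le C\eps d,\qquad d^{k-1}|D^k(w-x_n)|\le C_k\eps\quad(k\ge1).
\]
\end{lem}

\begin{proof}
Rescale by $d$ about $(x',g(x'))$, so that the given point becomes $e_n$. Then $\zeta=u-h(x_n)$ satisfies $|\zeta|\le C\eps$ in $B_{1/2}(e_n)$, and
\[
F(D^2\zeta+h''e_n\otimes e_n)-(\zeta+h)^\gamma=0 .
\]
This equation is uniformly elliptic and has the solution $0$. By (H2), its left-hand side has bounded $C^2$ norm as a function of $(D^2\zeta,\zeta,x)$, as long as $|D^2\zeta|+|\zeta|\le c$. For such an equation, Savin's theorem \cite[Theorem 1.1]{S} states that a viscosity solution with sufficiently small sup norm has small $C^{2,\sigma}$ norm in the concentric half ball, for some $\sigma>0$. So $\zeta$ solves a homogeneous linear equation with H\"older coefficients. The usual Schauder bootstrap gives $\|\zeta\|_{C^k(B_{1/8}(e_n))}\le C_k\eps$. The same bounds follow for $w-x_n=H(h+\zeta)-H(h)$, and we scale back.
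\end{proof}

Write $y=(y',t)$, and define $v$ in $Q_2$ by
\[
w(y',v(y',t))=t\quad(t>0),\qquad v(y',0)=g(y').
\]
Put $\varphi=v-t$. By Lemma \ref{interior}, $\varphi$ is Lipschitz in $Q_2$ and smooth for $t>0$, with
\begin{equation}\label{phibounds}
|\varphi|\le C\eps,\qquad t^{k-1}|D^k\varphi|\le C_k\eps\quad(k\ge1).
\end{equation}

For any function $\psi$ set
\[
J\psi=(tD^2\psi,\nabla\psi).
\]
For small $z=(N,p)\in\cS\times\RR^n$, let $\xi=(-p',1)/(1+p_n)$. Let $E$ be the matrix with rows $e_1,\dots,e_{n-1},\xi$, and set
\[
G(t,z)=\xi\otimes\xi-\frac{\mu(t)}{1+p_n}E^TNE .
\]
Take $z=J\varphi$ and differentiate the identity $v(x',w(x))=x_n$ twice. This gives $\nabla w=\xi$ and $D^2w=-v_t^{-1}E^TD^2v\,E$. Since $u=h(w)$, we get $D^2u=h''(t)\,G(t,J\varphi)$. Therefore
\begin{equation}\label{hodoeq}
\cF(t,J\varphi)=0,\qquad\text{where}\quad\cF(t,z)=\frac{F(h''(t)\,e_n\otimes e_n)-F(h''(t)\,G(t,z))}{h''(t)} .
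\end{equation}
We identify a pair $\cA=(a,b)$ with the linear form $\cA\cdot z=a:N+b\cdot p$.

\begin{lem}\label{structure}
There is $c>0$ such that, for $0<t<2$ and $|z|\le c$,
\[
D_z\cF(t,z)\in\cK,\qquad|D_z^j\cF|+|t\D_tD_z^j\cF|\le C_j\quad(j\ge0).
\]
Under \textup{(H3)} one can take $C_j=C^{j+1}j!$.
\end{lem}

\begin{proof}
Let $s=h''(t)$ and $F_s(M)=F(sM)/s$. By (H2), $|D^kF_s|\le2^{k-1}A_k$ for $k\ge2$ and $|M-e_n\otimes e_n|\le1/2$. Also $s\D_sF_s(M)=DF_s(M):M-F_s(M)$. By Proposition \ref{hprop}, $|t\D_ts|\le Cs$ and $|t\mu'|\le C$. Since $G$ is rational in $z$ and affine in $\mu$, the derivative bounds follow from the chain rule. Under (H3), the functions $F_s$ extend holomorphically to a fixed complex neighborhood of $e_n\otimes e_n$, with uniform bounds. Cauchy's estimates then give $C_j=C^{j+1}j!$.

To first order, $G=e_n\otimes e_n-(e_n\otimes p+p\otimes e_n)-\mu N$. So $D_z\cF(t,0)=(\mu A,2Ae_n)$ with $A=DF(h''e_n\otimes e_n)$. By the choice of $\lambda_0$ and $\Lambda_0$, this pair lies in $\cK$ at a universal distance from its boundary. The first claim follows for small $c$.
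\end{proof}

\section{Higher Boundary Regularity}\label{sec:higher}

Fix $\theta=\lambda_0/(2\Lambda_0)$. For a function $f$ on $Q\cap\{t>0\}$, where $Q=Q_r$, define
\[
\|f\|_{*,Q}=\sup|f|+\sup_{0<|y-\tilde y|\le t/2}\frac{t^{1/2}\,|f(y)-f(\tilde y)|}{|y-\tilde y|^{1/2}},\qquad
\|f\|_{Y(Q)}=\|f\|_{*,Q}+\sum_{i<n}\|t^\theta\D_if\|_{*,Q}.
\]
Here $t$ is the last coordinate of $y$. Both norms are submultiplicative, and the first is invariant under dilations.

For horizontal $\tau\neq0$ we write $f^\tau=(f(\cdot+\tau)-f)/|\tau|$. This is an average of translates of a horizontal derivative of $f$. So its norms are bounded by those of $\nabla'f$ on a slightly larger cylinder.

We consider linear operators
\[
\cL\psi=\cA\cdot J\psi=t\,a:D^2\psi+b\cdot\nabla\psi .
\]
Call $\cA$ \emph{$(K,\delta)$-admissible} if it takes values in $\cK$, satisfies $\|\cA\|_*\le K$, and has oscillation at most $\delta$ on each horizontal slice. In this section, $\psi$ always denotes a function that is smooth for $t>0$ and satisfies $\|J\psi\|_*<\infty$. In particular it is Lipschitz up to $\{t=0\}$.

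The main estimate is the following.

\begin{thm}\label{schauder}
For each $K$ there is $\delta>0$ with the following property. Let $\cA$ be $(K,\delta)$-admissible in $Q_1$, with $\|\cA\|_{Y(Q_1)}\le K_1$. If $\psi$ vanishes outside $Q_r$ for some $r<1$, then
\[
\|J\psi\|_{Y(Q_1)}\le C(K,K_1,r)\,\|\cL\psi\|_{Y(Q_1)} .
\]
\end{thm}

We begin with an observation. Let $C_0=4/\lambda_0$. For $M>0$,
\begin{equation}\label{automatic}
|\cL\psi|\le Mt^{-\theta}\quad\Longrightarrow\quad\pm\psi+C_0Mt^{1-\theta}\ \text{ are subsolutions}.
\end{equation}
For $t>0$ this holds because $\cL t^{1-\theta}=(1-\theta)(b_n-\theta a_{nn})t^{-\theta}\ge t^{-\theta}/C_0$. On $\{t=0\}$ these functions cannot be touched from above by a $C^2$ function, since $\psi$ is Lipschitz.

\begin{lem}\label{twoest}
For each $K$ there is $\delta>0$ with the following property. Let $0<r<R\le2$, let $\cA$ be $(K,\delta)$-admissible in $Q_R$, and let $\cL\psi=f$. Then, with $C=C(K,r,R)$,
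\begin{align}
\|t^\theta J\psi\|_{*,Q_r}&\le C\big(\|\psi\|_{L^\infty(Q_R)}+\|t^\theta f\|_{*,Q_R}\big),\label{est1}\\
\|J\psi\|_{*,Q_r}&\le C\big(\|\psi\|_{L^\infty(Q_R)}+\|\nabla'\psi\|_{L^\infty(Q_R)}+\|f\|_{*,Q_R}\big).\label{est2}
\end{align}
\end{lem}

\begin{proof}
Fix $\rho\in(0,1/2)$ with $C\rho<\rho^{1-\theta}$, where $C$ is the constant in Theorem \ref{linear}. We claim that for small $\delta$, and $\cA$ admissible in $Q_1$,
\begin{equation}\label{decay}
\osc_{Q_1}\psi\le1,\quad\|t^\theta f\|_{*,Q_1}\le\delta\quad\Longrightarrow\quad\osc_{Q_\rho}\psi\le\rho^{1-\theta}.
\end{equation}
Otherwise there are counterexamples $\psi_k,\cA_k$ with $\delta_k\to0$ and $|\psi_k|\le1$. Along a subsequence, $\cA_k\to\cA_0$ locally uniformly in $\{t>0\}$, where $\cA_0$ depends only on $t$. By Schauder estimates we may also assume that $\psi_k\to\psi_0$ in $C^2_{\rm loc}(\{t>0\})$. Then $\psi_0$ and its horizontal differences solve $\cA_0\cdot J\psi=0$ for $t>0$.

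By \eqref{automatic} and the stability of subsolutions \cite[Section 6]{CIL}, the upper half-relaxed limits of $\psi_k$ and of $-\psi_k$ are subsolutions in $Q_1$. So Theorem \ref{linear} applies. It shows that $\psi_k\to\psi_0$ uniformly on $\ol{Q_\rho}$, and that $\osc_{Q_\rho}\psi_0\le C\rho$. This is a contradiction, and \eqref{decay} follows.

The hypotheses of \eqref{decay} are preserved under $\psi\mapsto\rho^{\theta-1}\psi(\rho\,\cdot)$. Let $D$ be the expression in parentheses in \eqref{est1}. Iterating, we get
\[
\osc_{(y',0)+Q_s}\psi\le CDs^{1-\theta}\qquad(|y'|\le r,\ s\le R-r).
\]
The interior Schauder estimate, on balls about $y$ with radius comparable to $\min\{t,R-r\}$, now gives \eqref{est1}.

For \eqref{est2}, let $M>\sup|f|$. For $t\le s$ we have $|f|\le Ms^\theta t^{-\theta}$. By \eqref{automatic}, we can apply Corollary \ref{holder}(b) to $\pm\psi+C_0Ms^\theta t^{1-\theta}$. This gives
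\[
\osc_{(y',0)+Z_s}\psi\le Cs\big(M+\|\nabla'\psi\|_{L^\infty(Q_R)}\big)\qquad(|y'|\le r,\ s<R-r).
\]
We conclude with the interior Schauder estimate as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
Let $f=\cL\psi$ and $M>\sup|f|$. By \eqref{automatic}, and since $\cP(-t)<0$, the functions $\pm\psi+C_0Mt^{1-\theta}+Mt$ have no local maximum in $Q_1$. Hence $\|\psi\|_\infty\le C\|f\|_\infty$.

The difference quotients satisfy $\cL\psi^\tau=f^\tau-\cA^\tau\cdot J\psi(\cdot+\tau)$. Apply \eqref{est1} to them, let $\tau\to0$, and then use \eqref{est2}. We obtain
\[
\|J\psi\|_Y\le C\big(\|\nabla'\psi\|_\infty+\|f\|_Y+\|J\psi\|_*\big)\le C\big(\|\nabla'\psi\|_\infty+\|f\|_Y\big).
\]
In particular $\|J\psi\|_Y$ is finite if $\|f\|_Y$ is. The bound $|\nabla\nabla'\psi|\le Ct^{-\theta}\|J\psi\|_Y$ implies $[\nabla'\psi]_{C^{1-\theta}}\le C\|J\psi\|_Y$. By interpolation,
\[
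\|\nabla'\psi\|_\infty\le\sigma\|J\psi\|_Y+C_\sigma\|\psi\|_\infty\qquad\text{for every }\sigma>0.
\]
Taking $\sigma$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
\textit{Step 1: $J\varphi\in Y$.} For small horizontal $\tau$, equation \eqref{hodoeq} gives $\cA_\tau\cdot J\varphi^\tau=0$, where
\[
\cA_\tau=\int_0^1D_z\cF\big(t,sJ\varphi(\cdot+\tau)+(1-s)J\varphi\big)\,ds .
\]
By \eqref{phibounds} and Lemma \ref{structure}, both $\cA_\tau$ and $\cA:=D_z\cF(t,J\varphi)$ are $(K,C\eps)$-admissible, with $K$ independent of $\eps$. We take $\eps$ so small that $C\eps\le\delta$. Apply \eqref{est1} to $\varphi^\tau$ and let $\tau\to0$. Together with \eqref{phibounds}, this gives
\[
\|J\varphi\|_{Y(Q_{3/2})}\le C\eps .
\]
By the chain rule and Lemma \ref{structure}, $\cA_\tau$ is bounded in $Y(Q_1)$, and
\begin{equation}\label{coeff}
\|D_z^j\cF(t,J\varphi)\|_{Y(Q_1)}\le C_j\qquad(j\ge1).
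\end{equation}
This uses only the bounds of orders $j$, $j+1$ and $j+2$ in Lemma \ref{structure}. So under (H3) we can again take $C_j=C^{j+1}j!$.

\textit{Step 2: smoothness.} Let $\D^k$ denote any horizontal derivative of order $k$. We prove by induction that
\begin{equation}\label{induction}
\|J\D^k\varphi\|_{Y(Q_r)}\le C_{k,r}\,\eps\qquad\text{for all }r<1 .
\end{equation}
Assume this for all orders up to $k$, and let $\chi=\D^k\varphi$. Let $\cL$ have coefficients $\cA_\tau$ if $k=0$, and $\cA$ if $k\ge1$.

We first check that $\|\cL\chi^\tau\|_{Y(Q_r)}\le C\eps$ for each $r<1$, uniformly for small $\tau$. For $k=0$ this function vanishes. For $k\ge1$, differentiating \eqref{hodoeq} gives $\cA\cdot J\chi=f_k$, where $f_k$ is a linear combination of terms
\[
D_z^j\cF(t,J\varphi)[J\D^{k_1}\varphi,\dots,J\D^{k_j}\varphi],\qquad j\ge2,\quad k_i\ge1,\quad\textstyle\sum k_i=k .
\]
Since $Y$ is an algebra and $k_i<k$, both $\nabla'f_k$ and $\nabla'\cA$ are $O(\eps)$ in $Y(Q_r)$ for every $r<1$. Hence so is $\cL\chi^\tau=f_k^\tau-\cA^\tau\cdot J\chi(\cdot+\tau)$.

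Now let $\eta$ be smooth, equal to $1$ in $Q_r$, and zero outside $Q_{(1+r)/2}$. Then
\[
\cL(\eta\chi^\tau)=\eta\,\cL\chi^\tau+2\,a\nabla\eta\cdot t\nabla\chi^\tau+\chi^\tau\cL\eta .
\]
The functions $\chi^\tau$ and $t\nabla\chi^\tau$ are averages of translates of components of $J\chi$. So the right-hand side is $O(\eps)$ in $Y(Q_1)$. Theorem \ref{schauder} gives $\|J\chi^\tau\|_{Y(Q_r)}\le C\eps$, and letting $\tau\to0$ proves \eqref{induction} for $k+1$. Since $g=\varphi(\cdot,0)$, the first part of the theorem follows.

\textit{Step 3: analyticity.} Assume (H3). Fix $\eta$ as above with $r=1/4$, and a horizontal unit vector $e$. Put
\[
\psi_k=\frac{\eta^k\D_e^k\varphi}{k!},\qquad z_k=(N_k,p_k)=\frac{\eta^kJ\D_e^k\varphi}{k!},\qquad m_k=\|z_k\|_{Y(Q_1)},
\]
and $z_{-1}=0$. By Steps 1 and 2, $m_0\le C$ and all $m_k$ are finite. For $k\ge1$, the product rule gives
\begin{align*}
\nabla\psi_k&=p_k+(e\cdot p_{k-1})\nabla\eta,\\
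tD^2\psi_k&=N_k+\nabla\eta\otimes N_{k-1}e+N_{k-1}e\otimes\nabla\eta+(e\cdot p_{k-1})\,tD^2\eta+(e\cdot N_{k-2}e)\,\nabla\eta\otimes\nabla\eta .
\end{align*}
So $\|J\psi_k-z_k\|_Y\le C(m_{k-1}+m_{k-2})$, with $C$ independent of $k$. Fa\`a di Bruno's formula, applied to \eqref{hodoeq}, gives
\[
\cA\cdot z_k=-\sum_{j=2}^k\frac1{j!}\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}D_z^j\cF(t,J\varphi)[z_{k_1},\dots,z_{k_j}].
\]
Apply Theorem \ref{schauder} to $\psi_k$, and use \eqref{coeff}. We get
\[
m_k\le C(m_{k-1}+m_{k-2})+\sum_{j=2}^kC^j\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}m_{k_1}\cdots m_{k_j}.
\]
For $0<s\le1$ let $S_l=\sum_{k=1}^lm_ks^k$, with $S_0=0$. Then for some $C_1\ge1$,
\[
S_l\le C_1s(1+S_{l-1})+\sum_{j\ge2}(C_1S_{l-1})^j .
\]
Choose $s=1/(16C_1^3)$. Induction on $l$ gives $S_l\le1/(4C_1^2)$ for all $l$, so $m_k\le s^{-k}$. Therefore $|\D_e^{k+1}g|\le s^{-k}k!$ in $B'_{1/4}$, for all $k\ge1$ and all $e$. Hence $g$ is real analytic.
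\end{proof}

\section{Counterexamples}\label{sec:examples}

This section proves Theorem \ref{ThmC}. Let $h_0(t)=c_0(t^+)^\kappa$, with $c_0>0$ chosen so that $h_0''=h_0^\gamma$ for $t>0$.

\begin{proof}[Proof of Theorem \ref{ThmC}\textup{(a)}]
Choose $\delta\in(1-\beta,1)$. Nadirashvili and Vl\u adu\c t \cite[Theorem 1.1]{NV} proved that $V=P_5(x)/|x|^{1+\delta}$, where $P_5$ is the Cartan cubic, solves a uniformly elliptic equation $\tilde F(D^2V)=0$ in the unit ball of $\RR^5$. The function $V$ is odd, nonzero, smooth away from $0$, and homogeneous of degree $2-\delta\in(1,1+\beta)$. We regard it as a function of $x'\in\RR^{n-1}$.

Let $\Sigma$ be the set of Hessians of $V$ at its smooth points. By homogeneity, $\Sigma$ is invariant under multiplication by positive numbers. By the equation and homogeneity, $\cM^+(N-N')\ge0$ for all $N,N'\in\Sigma$, where $\cM^+$ now has the ellipticity constants of $\tilde F$. Hence
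\[
F_0(M)=\inf_{N\in\Sigma}\cM^+(M-N)
\]
is a uniformly elliptic, positively $1$-homogeneous operator in $n-1$ variables which vanishes on $\Sigma$.

For $q\in\RR^{n-1}$ define $T_q:\RR^{n-1}\to\RR^n$ by $T_q\zeta=(\zeta,-q\cdot\zeta)$. Set
\[
F(M)=M_{nn}+\min_{|q|\le1}F_0(T_q^TMT_q).
\]
This operator is positively $1$-homogeneous. It is uniformly elliptic, because $e_n\otimes e_n+T_qT_q^T$ is positive definite, uniformly for $|q|\le1$. Also $F(s\,e_n\otimes e_n)=s$ for $s>0$, so $h=h_0$.

Let $u=h_0(x_n+\eps V(x'))$ in $B_1$, with $\eps$ small. At points of $\Omega_+$ where $V$ is smooth,
\[
T_q^TD^2u\,T_q=h_0''\,(\eps\nabla V-q)\otimes(\eps\nabla V-q)+\eps h_0'\,D^2V .
\]
The first term is nonnegative, and the second lies in $\Sigma$. So the minimum in the definition of $F$ is attained at $q=\eps\nabla V$ and equals $0$. Thus $F(D^2u)=h_0''=u^\gamma$ at these points.

At the remaining points of $\Omega_+$, no $C^2$ function touches $u$ from either side, because $V$ changes sign and has degree between $1$ and $2$. Finally, $u\in C^1$ and $\nabla u=0$ on $\{u=0\}$. So $u$ is a solution. It is $C\eps$-flat, and its free boundary $\{x_n=-\eps V\}$ is not $C^{1,\beta}$.
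\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}\textup{(b)}]
Fix $\sigma\in(0,\beta)$, and put $\vartheta=\pi/(1+\sigma)$ and $c=\cot\vartheta+i$. We use the complex coordinate $z=z_1+iz_2=x_1+cx_2$. Let $\eps\ne0$ be small, of either sign. On the sector $\{0\le\arg\zeta\le\vartheta,\ |\zeta|\le R\}$, with $R$ large and fixed, set
\[
\omega=\eps\zeta^{1+\sigma},\qquad z=\zeta+c\,\omega .
\]
The sector is convex and $\zeta\mapsto z$ is $C^1$ close to the identity. So this map is injective, and $\omega$ is a holomorphic function of $z$ inside the image.

The function $\omega$ is real on both edges of the sector. The edge $\arg\zeta=0$ is mapped to the curve $x_2=\eps x_1^{1+\sigma}$, on which $z_2=\omega$. The edge $\arg\zeta=\vartheta$ is mapped into the positive $x_2$-axis. Within $B_2$, the image of the sector is $\{x_1\ge0,\ x_2\ge\eps x_1^{1+\sigma}\}$. Define $u$ on the image by $u(0)=0$ and
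\[
\D_{z_1}u=-\operatorname{Im}\omega,\qquad\D_{z_2}u=z_2-\operatorname{Re}\omega .
\]
By the Cauchy--Riemann equations this system is compatible, and $\Delta_zu=1$. In the variables $x$, this reads
\[
\frac{u_{11}}{\sin^2\vartheta}+u_{22}-2\cot\vartheta\,u_{12}=1 .
\]
On the curve we have $\nabla u=0$, and hence $u=0$. On the axis, $u_1=-\operatorname{Im}\omega=0$.

Let $k=c\,d\omega/d\zeta=\eps(1+\sigma)c\,\zeta^\sigma$. Since $\arg(c\,\zeta^\sigma)\in[\vartheta,\pi]$, we have $\eps\operatorname{Im}k\ge0$. Moreover,
\[
u_{12}=-\operatorname{Im}\Big(c\,\frac{d\omega}{dz}\Big)=-\operatorname{Im}\frac{k}{1+k}=-\frac{\operatorname{Im}k}{|1+k|^2}.
\]
So $u_{12}=-\operatorname{sgn}(\eps)|u_{12}|$.

Extend $u$ evenly in $x_1$, and by zero below the curve $x_2=\eps|x_1|^{1+\sigma}$. Above the curve, $u$ is $C^2$ and solves $F(D^2u)=1$ with
\[
F(M)=\frac{M_{11}}{\sin^2\vartheta}+M_{22}+2\operatorname{sgn}(\eps)\cot\vartheta\,|M_{12}| .
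\]
Since $\cot\vartheta<0$, this is a maximum of two linear operators if $\eps<0$, and a minimum if $\eps>0$. Both linear operators are elliptic, as their coefficient matrices have positive trace and determinant $1$.

Finally, $u_{22}=1+O(\eps)$ above the curve. Hence $u=\frac12(1+O(\eps))(x_2-\eps|x_1|^{1+\sigma})^2$ there. So $u$ is a $C|\eps|$-flat solution, and its free boundary $\{x_2=\eps|x_1|^{1+\sigma}\}$ is not $C^{1,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}\textup{(c)}]
Here $1<\kappa<2$. Fix an odd integer $m\ge k_0+3$. Near the origin let
\[
W=x_2-\tfrac12x_1^2-|x|^m,\qquad u=h_0(W).
\]
The free boundary is the graph of a function $g(x_1)=\frac12x_1^2+|x_1|^m+O(|x_1|^{m+2})$, which is not $C^m$. We construct an operator for which $u$ is a solution.

In $\{W>0\}$ we have $D^2u=h_0''(W)Z$, where
\[
Z=\nabla W\otimes\nabla W+\frac{WD^2W}{\kappa-1}.
\]
The map
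\[
x\mapsto(q,t)=\big(Z_{12}/Z_{22},\ WZ_{22}^{1/(\kappa-2)}\big)=(-x_1,x_2)+O(|x|^2)
\]
is a $C^{m-3}$ diffeomorphism near $0$, and it is smooth away from $0$. It is chosen so that $u_{22}=h_0''(t)$ and $u_{12}=q\,u_{22}$ in $\{W>0\}$. Define $\Theta$ near $0$ by
\[
\Theta(q,t)=\frac{1-\tr Z}{Z_{22}}=\frac{t}{\kappa-1}+O(q^2+t^2).
\]
Then $\Theta\in C^{m-3}$, and $\Theta$ is smooth for $t>0$.

Take $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and a small $\delta>0$. For a matrix $M$ with $M_{22}>0$, let $q=M_{12}/M_{22}$, and define $t>0$ by $h_0''(t)=M_{22}$. Set
\[
F(M)=\tr M+M_{22}\,\eta\Big(\frac{M_{11}}{M_{22}}\Big)\,\eta\Big(\frac q\delta\Big)\,\eta\Big(\frac t{\delta^2}\Big)\,\Theta(q,t).
\]
For $M_{22}\le0$ set $F(M)=\tr M$.

Since $\kappa<2$, the correction term vanishes unless $M_{22}\ge h_0''(2\delta^2)>0$. So $F\in C^\infty(\cS)$ and $F(0)=0$. On the support of the correction we have $|M|\le CM_{22}$ and
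\[
M_{22}\frac{dt}{dM_{22}}=\frac t{\kappa-2},\qquad|\Theta|+t|\D_t\Theta|\le C\delta^2,\qquad|\D_q\Theta|\le C\delta .
\]
Hence $|DF-I|\le C\delta$, and $F$ is uniformly elliptic for small $\delta$. Since $\Theta\in C^{m-3}$, we also get $|D^kF(M)|\le C|M|^{1-k}$ for $2\le k\le m-3$. The limit of $F(sM)/s$ as $s\to\infty$ exists, and is obtained by setting $t=0$ in the formula.

In $\{W>0\}$ near the origin, all three cutoffs equal $1$ at $M=D^2u$. There
\[
F(D^2u)=h_0''(W)\big(\tr Z+Z_{22}\Theta\big)=h_0''(W)=u^\gamma .
\]
Since $u\in C^1$ and $\nabla u=0$ on $\{u=0\}$, the function $u$ is a solution near $0$.

Finally, $F(s\,e_2\otimes e_2)=s(1+o(1))$ as $s\to\infty$, because $\Theta(0,0)=0$. So $H(h_0(t))=t(1+o(1))$ as $t\downarrow0$. Together with $W=x_2+O(|x|^2)$, this shows that $u$ is $o(1)$-flat in $B_r$ as $r\to0$.
\end{proof}

\end{document}
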